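\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\setlength{\parskip}{5pt}

\title{Connectivity for quantum graphs on arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

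\begin{abstract}
Courtney, Ganesan and Wasilewski proved that the natural notions of connectivity agree for finite, undirected, tracial quantum graphs. We extend their theorem to undirected quantum graphs, and to directed Hilbert--Schmidt quantum graphs, on every von Neumann algebra $\M$. For general directed graphs we find the exact range of its central equivalence, between the absence of cuts and generation of $B(H)$. It holds for all quantum graphs on $\M$ if and only if $\M$ has a finite type~I summand. If $\M$ has separable predual, it holds for all graphs given by a normal completely positive map if and only if $\M$ has a finite type~I summand, or has both a finite summand and a minimal projection.
\end{abstract}

\maketitle

\section{Introduction}

A quantum graph has a von Neumann algebra $\M\subset B(H)$ in place of a vertex set. Its edges can be recorded in two ways.

One is as an \textbf{operator bimodule}, a weak* closed $\M'$-bimodule $S\subset B(H)$. For matrix algebras such spaces arose in zero-error information theory \cite{DSW}, and Weaver \cite{Wea} defined them for every $\M$. The other is as an \textbf{adjacency operator}, a completely positive map on $\M$ \cite{MRV}. This model was finite dimensional at first. Wasilewski \cite{Was} extended it to products of matrix algebras in order to study quantum Cayley graphs. Daws \cite{Daw} extended it to all von Neumann algebras, using bimodules of Hilbert--Schmidt operators.

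Connectivity was defined in the first model by Ch\'avez-Dom\'inguez and Swift \cite{CS}, and in the second by Matsuda \cite{Mat}. Courtney, Ganesan and Wasilewski \cite[Theorem 3.4]{CGW} showed that the definitions agree for finite, undirected, tracial quantum graphs. Such a graph has an irreducible adjacency operator exactly when no projection cuts it, exactly when $S$ generates $B(H)$, and exactly when the kernel of its Laplacian is one dimensional. They also proved several of these equivalences for finite directed or non-tracial graphs, where the link between cuts and generation is Burnside's theorem. Zhu \cite{Zhu} has since used the absence of cuts to define strong connectivity for arbitrary $\M$.

In infinite dimensions this link becomes a question about transitive operator algebras. Such an algebra is dense if it contains a maximal abelian von Neumann algebra \cite{Arv67,Arv74} or a non-zero compact operator \cite{Lom}. It is dense in the weak operator topology if it contains an abelian von Neumann algebra of finite multiplicity \cite{DP}. On the other hand, proper closed transitive algebras have recently been constructed \cite{OAa,MT}. So have operators without invariant projections in the hyperfinite $\mathrm{II}_1$ factor $\R$ \cite{OAb} and in other factors \cite{Rel}. The theorem of \cite{CGW} therefore cannot hold for all directed quantum graphs.

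In this paper we determine \textbf{where it does hold}. Theorem \ref{thm:main} proves it on every von Neumann algebra for undirected graphs, for directed graphs in the sense of Daws, and for regular graphs with a faithful normal stationary state. No trace is needed. Theorem \ref{thm:sharp} classifies the algebras on which every directed graph without a cut generates $B(H)$. It does so in both models, and the two answers differ. In the adjacency operator model, for example, the statement fails on $\R$ and on $B(\ell^2)$, holds on $\R\oplus B(\ell^2)$, and fails again on $\R\oplus(L^\infty[0,1]\vt B(\ell^2))$. The last algebra requires a new example, which we build using the weighted shift mechanism of \cite{OAa}. Wherever the statement fails, there is a graph which has no cut but can be cut with the help of one auxiliary qubit.

Section 2 fixes the definitions and recalls Lomonosov's lemma. Section 3 proves the equivalences. Section 4 constructs the counterexamples and completes the classification.

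\section{Preliminaries}

Throughout, $\M\subset B(H)$ is a von Neumann algebra with $\M\neq\C1$. A \emph{summand} of $\M$ is an algebra $z\M$ with $z$ a non-zero central projection. Inner products are linear in the first variable. We write $p^\perp=1-p$, and $L_x$ for left multiplication by $x$ on $\M$.

\begin{defn}[\cite{Wea,Daw}]
A \emph{quantum graph} on $\M$ is a weak* closed $\M'$-bimodule $S\subset B(H)$. It is \emph{undirected} if $S^*=S$. We denote by $\Alg(S)$ the weak* closed span of $\bigcup_{k\geq1}S^k$, and by $\A_S$ the weak* closed algebra generated by $S$ and $\M'$.

A \emph{Hilbert--Schmidt graph} is an $\M'$-bimodule $\mathcal V$ of Hilbert--Schmidt operators which is closed in the Hilbert--Schmidt norm. Its weak* closure is a quantum graph. The orthogonal projection onto the Hilbert--Schmidt closed span of $\mathcal V^k$ is denoted by $p_k\in\M\vt\M^{\mathrm{op}}$.
\end{defn}

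\begin{defn}
An \emph{adjacency operator} for $S$ is a normal completely positive map $A:\M\to\M$ of the form
\[
A(x)=\sum_i V_ixV_i^*,
\]
where the operators $V_i\in B(H)$ generate $S$ as a weak* closed $\M'$-bimodule. A projection $p\in\M$ is \emph{invariant} if $p^\perp A(p)p^\perp=0$. We call $A$ \emph{irreducible} if $0$ and $1$ are the only invariant projections. The \emph{Laplacian} of $A$ is
\[
\Delta(x)=\tfrac12\big(A(1)x+xA(1)\big)-A(x),
\]
and a state $\varphi$ is \emph{stationary} if $\varphi\circ\Delta=0$.
\end{defn}

Every normal completely positive map on $\M$ has such a Kraus decomposition, so it is an adjacency operator of some graph. We do not impose Schur idempotence, so the edges may carry weights. For a finite quantum graph, the quantum adjacency matrix is an adjacency operator in the tracial case, and its KMS implementation is one in general \cite[Sections 2 and 4]{CGW}.

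We will use that $\supp\Phi(\supp b)=\supp\Phi(b)$ whenever $\Phi$ is a normal positive map and $b\geq0$.

\begin{lemma}\label{lem:kraus}
Let $A$ be an adjacency operator for $S$.
\begin{enumerate}[(i)]
\item A projection $p\in\M$ is invariant if and only if $p^\perp Sp=0$.
\item An element $x\in\M$ satisfies $AL_x=L_xA$ if and only if $x\in S'$.
\item If there is a faithful normal stationary state, then $\ker\Delta=\M\cap(S\cup S^*)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $p^\perp A(p)p^\perp=\sum_i(p^\perp V_ip)(p^\perp V_ip)^*$ and that $p$ commutes with $\M'$. For the other two parts we use the identities
\begin{equation}\label{eq:gamma}
\begin{aligned}
\sum_i[V_i,x][V_i,x]^*&=A(xx^*)-A(x)x^*-xA(x^*)+xA(1)x^*\\
&=\Delta(x)x^*+x\Delta(x^*)-\Delta(xx^*).
\end{aligned}
\end{equation}
If $AL_x=L_xA$, the right-hand side of the first line vanishes. Then $x$ commutes with every $V_i$, and hence with $S$. The converse is clear.

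If $\Delta(x)=0$, then also $\Delta(x^*)=0$. Applying the stationary state to \eqref{eq:gamma}, for $x$ and for $x^*$, shows that both commute with $S$. Conversely, if $x$ commutes with all $V_i$ and $V_i^*$, then $A(x)=xA(1)=A(1)x$.
\end{proof}

A unital algebra $\B\subset B(H)$ is \emph{transitive} if its only closed invariant subspaces are $0$ and $H$. Lomonosov's lemma \cite{Lom} says that if $\B$ is transitive and $Y\neq0$ is compact, then $1$ is an eigenvalue of $aY$ for some $a\in\B$. We need its standard consequence.

\begin{thm}[Lomonosov]\label{thm:lom}
A norm closed transitive algebra $\B$ which contains a non-zero compact operator contains all compact operators.
\end{thm}

\begin{proof}
By the lemma, some compact element of $\B$ has eigenvalue $1$. The corresponding Riesz idempotent $e$ has finite rank and lies in $\B$. The algebra $e\B e$ is transitive on $eH$, so by Burnside's theorem it contains an operator $r$ of rank one. Since $\B$ and $\B^*$ are transitive, every rank one operator lies in the norm closure of $\B r\B$.
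\end{proof}

\section{Connectivity}

\begin{defn}
Let $S$ be a quantum graph on $\M$.
\begin{enumerate}
\item A \emph{cut} is a projection $p\in\M\setminus\{0,1\}$ with $p^\perp Sp=0$. As in \cite{CGW,Zhu}, $S$ is \emph{strongly connected} if it has no cut.
\item A \emph{quantum cut} is a projection $P\in\M\vt B(K)$, for some Hilbert space $K$, such that $P^\perp(S\otimes1)P=0$ and $P\notin1\otimes B(K)$.
\end{enumerate}
\end{defn}

\begin{rem}
A cut is a surjective homomorphism onto the graph with two looped vertices and one arrow between them. If $S$ is undirected the arrow can be removed, and the target becomes the graph $T_2$ of \cite{CGW}. A quantum cut is a non-constant quantum homomorphism to the same target, in the spirit of \cite{BGH}, with an arbitrary auxiliary system $K$.
\end{rem}

\begin{thm}\label{thm:main}
Let $S$ be a quantum graph on a von Neumann algebra $\M$. Assume at least one of the following:
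\begin{enumerate}[(a)]
\item $S$ is undirected;
\item $S$ is the weak* closure of a Hilbert--Schmidt graph;
\item $\M$ has a finite type I summand;
\item $S$ has an adjacency operator, and $\M$ has a finite summand and a minimal projection;
\item $S$ has an adjacency operator $A$ with $A(1)$ central and with a faithful normal stationary state.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $S$ has a cut.
\item $\Alg(S)$ is not dense in $B(H)$ in the weak operator topology.
\item $\Alg(S)\neq B(H)$.
\item $S$ has a quantum cut.
\end{enumerate}
In case \textup{(b)} they are also equivalent to
\begin{enumerate}\setcounter{enumi}{4}
\item $\sup_kp_k\neq1$.
\end{enumerate}
If $A$ is an adjacency operator for $S$, they are equivalent to
\begin{enumerate}\setcounter{enumi}{5}
\item $A$ is reducible.
\end{enumerate}
If moreover \textup{(a)} or \textup{(e)} holds, they are equivalent to each of the conditions below, where for \textup{(9)} we assume that $A$ has a faithful normal stationary state.
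\begin{enumerate}\setcounter{enumi}{6}
\item $L_pA=AL_p$ for some projection $p\in\M\setminus\{0,1\}$.
\item The kernel of the gradient $x\mapsto[A,L_x]$ is larger than $\C1$.
\item $\ker\Delta\neq\C1$.
\end{enumerate}
\end{thm}

We begin with the implications that need no hypothesis.

\begin{lemma}\label{lem:general}
Let $S$ be any quantum graph on $\M$.
\begin{enumerate}[(i)]
\item $S$ is strongly connected if and only if $\A_S$ is transitive.
\item $\Alg(S)=B(H)$ if and only if $\A_S=B(H)$, if and only if $S$ has no quantum cut.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed subspace is invariant under $\M'$ exactly when its projection lies in $\M$. This gives (i).

The space $\Alg(S)$ is a weak* closed ideal of $\A_S$. If $\A_S=B(H)$, then $S\neq0$ because $\M'\neq B(H)$, so this ideal is all of $B(H)$. In that case a projection $P$ with $P^\perp(S\otimes1)P=0$ commutes with $B(H)\otimes1$, so it is not a quantum cut.

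Suppose that $\A_S\neq B(H)$. Choose $\xi,\eta\in H\otimes\ell^2$ such that the functional $a\mapsto\langle(a\otimes1)\xi,\eta\rangle$ vanishes on $\A_S$ but not on $B(H)$. Let $P$ be the projection onto the closure of $(\A_S\otimes1)\xi$. It commutes with $\M'\otimes1$, so $P\in\M\vt B(\ell^2)$. Its range contains $\xi$ and is orthogonal to $\eta$, so it is not invariant under $B(H)\otimes1$. Hence $P$ is a quantum cut.
\end{proof}

In cases (c) and (d) we will find a compact operator in $\A_S$. The next lemma is a vector-valued variant of the localization to rectangles used for bimodules over maximal abelian algebras \cite{Arv74}.

\begin{lemma}\label{lem:rect}
Let $(X,\mu)$ be a probability space and let $\U\subset B(L^2(X;\C^n))$ be a weak* closed $L^\infty(X)$-bimodule. Suppose that $\chi_E\,\U\chi_F\neq0$ for all non-null sets $E,F\subset X$. Then $\U$ contains a non-zero Hilbert--Schmidt operator.
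\end{lemma}

\begin{proof}
Suppose that it does not. Let $\U_\perp$ be the space of trace class operators annihilating $\U$. A Hilbert--Schmidt operator which annihilates $\U_\perp$ belongs to $\U$, and so is zero. Thus $\U_\perp$ is dense in the Hilbert--Schmidt operators, which we identify with their kernels in $L^2(X\times X;M_n)$.

By approximating the constant kernels $e_{ij}$, we find $\omega^{ij}\in\U_\perp$, $1\leq i,j\leq n$, whose kernels take linearly independent values on a non-null set $Z\subset X\times X$. These operators are of trace class, so we can write
\[
\omega^{ij}(y,x)=\sum_{l=1}^\infty\xi^{ij}_l(y)\,\eta_l(x)^*,
\]
where $\xi^{ij}$ and $\eta$ are square integrable functions from $X$ to the separable space $\ell^2(\mathbb N;\C^n)$. A single $\eta$ serves for all $i,j$ after concatenating the series.

Choose $(y_0,x_0)\in Z$ such that $(\xi^{ij}(y_0))_{i,j}$ lies in the essential range of $(\xi^{ij})_{i,j}$ and $\eta(x_0)$ lies in the essential range of $\eta$. Almost every point of $Z$ will do. After passing to linear combinations we may assume that $\omega^{ij}(y_0,x_0)=e_{ij}$. For $0<\varepsilon<1$ the sets
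\[
E=\{x:\|\eta(x)-\eta(x_0)\|<\varepsilon\},\qquad
F=\{y:\max_{i,j}\|\xi^{ij}(y)-\xi^{ij}(y_0)\|<\varepsilon\}
\]
are non-null.

Let $a\in\chi_E\,\U\chi_F$, $f\in L^\infty(F)$ and $g\in L^\infty(E)$. Since $\bar gaf\in\U$, we have
\[
\sum_l\langle a(f\xi^{ij}_l),g\eta_l\rangle=0.
\]
If we replace $\xi^{ij}$ and $\eta$ by their values at $y_0$ and $x_0$, the sum becomes $\langle a(f\otimes e_i),g\otimes e_j\rangle$. By the Cauchy--Schwarz inequality, this replacement changes it by at most $C\varepsilon\|a\|\|f\|_2\|g\|_2$, with $C$ independent of $\varepsilon$. Hence $\|a\|\leq n^2C\varepsilon\|a\|$. For small $\varepsilon$ this gives $\chi_E\,\U\chi_F=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:typeI}
If $\M$ has a finite type I summand and $S$ is strongly connected, then $\A_S$ contains a non-zero Hilbert--Schmidt operator.
\end{prop}

\begin{proof}
Choose a $\sigma$-finite summand $z\M$ of type $\mathrm I_n$ with $n<\infty$, and a non-zero abelian projection $e\in z\M'$. The algebra $e\M'e$ is abelian, and its commutant $\M e$ on $eH$ is of type $\mathrm I_n$. We may therefore identify $eH$ with $L^2(X;\C^n)$ and $e\M'e$ with $L^\infty(X)$, for a probability space $X$. The corner $\U=e\A_Se\subset\A_S$ is a weak* closed $L^\infty(X)$-bimodule. It satisfies the hypothesis of Lemma \ref{lem:rect} because $\A_S$ is transitive.
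\end{proof}

In case (d) the compact operator comes from the paths that lead from a type I factor into a finite summand.

\begin{prop}\label{prop:mixed}
Suppose that $\M$ has a finite summand and a summand which is an infinite type I factor. If $S$ has an irreducible adjacency operator $A$, then $\Alg(S)$ contains a non-zero Hilbert--Schmidt operator.
\end{prop}

\begin{proof}
Let $z\M$ be a summand with a faithful normal tracial state $\tau$, and let $w\M$ be the infinite type I factor. Then $zw=0$. The projection $\bigvee_{k\geq0}\supp A^k(w)$ is invariant and non-zero, so it equals $1$. Hence for some $k\geq1$ the normal completely positive map
\[
\Phi:w\M\to z\M,\qquad\Phi(x)=zA^k(x),
\]
is non-zero.

Write $wH=K\otimes K'$ with $w\M=B(K)\otimes1$. Fix an orthonormal basis $(\kappa_j)$ of $K'$ and a unit vector $\kappa\in K'$, and identify $K$ with $K\otimes\kappa$. Let $u_j\in w\M'$ be the partial isometry $\zeta\otimes\kappa\mapsto\zeta\otimes\kappa_j$. List the operators $zV_{i_1}\cdots V_{i_k}u_j$ as $(W_\gamma)$. They belong to $\Alg(S)$, they vanish on $K^\perp$, and
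\[
\Phi(x)=\sum_\gamma W_\gamma xW_\gamma^*\qquad(x\in B(K)).
\]

Let $(f_l)$ be an orthonormal basis of $K$, with matrix units $e_{lm}$. By normality we can label it so that $\Phi(e_{00})\neq0$. The vectors of $zH$ whose vector functional on $z\M$ is dominated by a multiple of $\tau$ are dense. Indeed, if $\Omega_0$ has functional $\tau(d\,\cdot)$, the vectors $\chi_{[0,C]}(d)\Omega_0$ have this property and converge to $\Omega_0$ as $C\to\infty$. So we can choose $\Omega\in zH$, with functional at most $C\tau$, such that $\Phi(e_{00})\Omega\neq0$. Put
\[
Y=\sum_\gamma\langle\Omega,W_\gamma f_0\rangle\,W_\gamma .
\]
The squared moduli of the coefficients sum to $\langle\Phi(e_{00})\Omega,\Omega\rangle$, and $\sum_\gamma W_\gamma W_\gamma^*$ is bounded. The series therefore converges in norm, and $Y\in\Alg(S)$.

We have $Yf_l=\Phi(e_{l0})\Omega$, so $Y\neq0$. The trace property and the Kadison--Schwarz inequality give
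\[
\sum_l\|Yf_l\|^2\leq C\sum_l\tau\big(\Phi(e_{l0})\Phi(e_{l0})^*\big)
\leq C\|\Phi\|\sum_l\tau(\Phi(e_{ll}))=C\|\Phi\|\,\tau(\Phi(w))<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p$ is a cut, then $\Alg(S)$ lies in the proper weakly closed space $\{a:p^\perp ap=0\}$. Thus (1) implies (2), and (2) implies (3). Lemma \ref{lem:general} shows that (3) and (4) are equivalent, and Lemma \ref{lem:kraus} does the same for (1) and (6). Assume now that $S$ is strongly connected. We show that $\A_S=B(H)$, which completes the equivalence of (1)--(4).

In case (a), $\A_S$ is a transitive von Neumann algebra, so it equals $B(H)$.

In cases (b), (c) and (d), $\A_S$ contains a non-zero compact operator. In case (b) this is because $S\neq0$. In case (c) it is Proposition \ref{prop:typeI}. In case (d) the minimal projection lies in a type I factor summand, and either Proposition \ref{prop:typeI} or Proposition \ref{prop:mixed} applies. By Theorem \ref{thm:lom}, $\A_S$ contains all compact operators, and these are weak* dense.

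In case (e), let $P\in\M\vt B(K)$ be a projection with $P^\perp(S\otimes1)P=0$, and put $\widehat A=A\otimes\id$. Then $\widehat A(P)=P\widehat A(P)P$. Since $A(1)$ is central,
\[
(\Delta\otimes\id)(P)=P\widehat A(1)P-P\widehat A(P)P=P\widehat A(P^\perp)P\geq0 .
\]
If $\varphi$ is the stationary state, the faithful map $\varphi\otimes\id$ annihilates this element, so the element is zero. Hence $P$ commutes with every $V_i\otimes1$ and $V_i^*\otimes1$. All slices $(\id\otimes\omega)(P)$ thus lie in the von Neumann algebra $\mathcal F=\M\cap(S\cup S^*)'$. A non-trivial projection of $\mathcal F$ would be a cut, so $\mathcal F=\C1$ and $P\in1\otimes B(K)$. There is no quantum cut, and so $\A_S=B(H)$.

Next consider (5). Let $J$ be the Hilbert--Schmidt closed span of $\bigcup_k\mathcal V^k$, which is the range of $\sup_kp_k$. A cut $p$ gives $p^\perp Jp=0$, so (1) implies (5). If there is no cut, then $J\neq0$ and the norm closure $\B$ of $J+\M'$ is a transitive algebra with $\B J\B\subset J$. By Theorem \ref{thm:lom}, $\B$ contains the compact operators. So $J$ contains every rank one operator, and $\sup_kp_k=1$.

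Finally, assume (a) or (e). Then every cut commutes with $S$: take adjoints in case (a), and use the computation above with $K=\C$ in case (e). So (1) is equivalent to $\mathcal F\neq\C1$. By Lemma \ref{lem:kraus}, it implies (7), and it is equivalent to (9) under the stated assumption. Clearly (7) implies (8). Condition (8) gives a non-scalar element of $S'$, which implies (3).
\end{proof}

\begin{rem}
A finite quantum graph satisfies (b) and (c). If it is undirected and tracial, the trace is stationary. So all nine conditions are equivalent in the setting of \cite[Theorem 3.4]{CGW}, where the homomorphism conditions are reformulations of (1). Hypothesis (c) covers all directed graphs on products of matrix algebras, including the quantum Cayley graphs of \cite{Was}. Some assumption is needed for (9), since the $3$-regular tree is connected and carries non-constant bounded harmonic functions.
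\end{rem}

\section{The general directed case}

We now show that hypotheses (c) and (d) cannot be weakened.

\begin{thm}\label{thm:sharp}
Let $\M\subset B(H)$ be a von Neumann algebra, $\M\neq\C1$.
\begin{enumerate}[(i)]
\item Every strongly connected quantum graph $S$ on $\M$ satisfies $\Alg(S)=B(H)$ if and only if $\M$ has a finite type I summand.
\item Suppose that $\M$ has separable predual. Every quantum graph $S$ on $\M$ with an irreducible adjacency operator satisfies $\Alg(S)=B(H)$ if and only if $\M$ has a finite type I summand, or has both a finite summand and a minimal projection.
\end{enumerate}
In each part, when the condition on $\M$ fails, the counterexample can be chosen to commute with a non-scalar $T\in\M$. Then $\Alg(S)$ is not even weakly dense, and $S$ has a quantum cut with $K=\C^2$.
\end{thm}

The negative half of (i) could also be deduced from \cite{OAb}, and counterexamples on factors follow from \cite{OAa,OAb,Rel}. Part (ii) needs more, because a finite summand and a type I summand must be joined by normal maps in both directions. We build one example of this kind and derive all the others from it.

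The mechanism is that of \cite{OAa}, as explained in \cite{MT}. One takes a measurable field of weighted shifts whose invariant subspaces are known, and rules out these subspaces by intertwiners between different fibres. Our addition is to place a field with stationary weights between two such fields. The intertwiners then decay fast enough to be summed over a group action.

\subsection{Weighted shifts}

For an increasing function $F:\Z\to\mathbb R$, define a contraction on $\ell^2(\Z)$ by
\[
T_Fe_n=e^{F(n)-F(n+1)}e_{n+1}.
\]
If $G$ is another such function and the diagonal operator $De_n=e^{G(n)-F(n)}e_n$ is bounded, then
\begin{equation}\label{eq:intertwine}
DT_G=T_FD .
\end{equation}
The next lemma is a version of Domar's theorem \cite{Dom}. We include a proof for the rapidly decaying weights that we use.

\begin{lemma}\label{lem:domar}
Suppose that $f(n)=F(n+1)-F(n)$ is positive, that $f(n)/n^2\to\infty$ as $|n|\to\infty$, and that $f$ is monotone near $+\infty$ and near $-\infty$. Then every non-zero closed invariant subspace $\mathcal K$ of $T_F$ contains $e_n$ for all sufficiently large $n$.
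\end{lemma}

\begin{proof}
Write $T=T_F$. Take $\xi\in\mathcal K$ and $u$ with $\xi_u\neq0$. It suffices to show that $\eta_v=0$ whenever $\eta\perp\mathcal K$ and $v\geq u$. Suppose that $\eta_v\neq0$. Replace $\xi$ by $T^{v-u}\xi$, translate the indices and rescale. We may then assume that $\xi_0=\eta_0=1$ and $F(0)=0$.

Put $a_n=\xi_ne^{F(n)}$ and $b_n=\overline{\eta_n}e^{-F(n)}$. For $j\geq0$ we have
\[
\sum_ua_ub_{u+j}=\langle T^j\xi,\eta\rangle=0,\qquad
\sum_u|a_ub_{u+j}|\leq\|T^j\|\|\xi\|\|\eta\|.
\]
Since $f\to\infty$ at both ends, $\|T^j\|^{1/j}\to0$. Therefore
\begin{equation}\label{eq:zero}
\sum_{u\leq v}a_ub_vz^{v-u}=0\qquad(z\in\C),
\end{equation}
with absolute convergence. The terms with $u\leq0\leq v$ sum to $g_-(z)g_+(z)$, where
\[
g_-(z)=\sum_{n\geq0}a_{-n}z^n,\qquad g_+(z)=\sum_{n\geq0}b_nz^n .
\]
The coefficients of both series are $O(e^{-n^3})$. Let $M_\pm(s)\geq1$ be the sum of the absolute values of the terms of $g_\pm$ on the circle $|z|=e^s$.

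We first estimate the terms of \eqref{eq:zero} with $1\leq u\leq v$ on this circle. Let $k\geq0$ be minimal such that $f(i)\geq s+1$ for all $i\geq k$. As $s\to\infty$ we have $k\to\infty$ and $k=O(\sqrt s)$. For large $s$, monotonicity gives $f(i)<s+1$ for $0\leq i<k$.

If $1\leq u<k$, then $F(u)-su\leq f(0)-s+k$. The terms with such $u$ contribute at most
\[
\|\xi\|\,k\,e^{f(0)-s+k}M_+(s)=o(1)M_+(s).
\]
If $k\leq u\leq v$, then $|a_ub_v|e^{s(v-u)}\leq|\xi_u\eta_v|e^{-(v-u)}$. These terms contribute at most $2\|\eta\|(\sum_{u\geq k}|\xi_u|^2)^{1/2}=o(1)$.

The terms with $u\leq v\leq-1$ are handled by the same argument, applied to $-F(-n)$ with $a_n$ and $b_{-n}$ interchanged. They contribute $o(1)M_-(s)$. Hence
\begin{equation}\label{eq:small}
|g_-(e^s)g_+(e^s)|=o(1)M_-(s)M_+(s)\qquad(s\to\infty).
\end{equation}

Now consider $\lambda_+(s)=\max_{n\geq0}(\log|b_n|+ns)$, and the analogous function $\lambda_-$ for $g_-$. They are non-negative, convex and piecewise linear, with non-negative integer slopes. By the decay of the coefficients, their slopes at $s$ are $O(\sqrt s)$. So they have only $O(\sqrt t)$ corners in $[0,t]$. It follows that there are arbitrarily large $s$ such that both are affine on $[s-2,s+2]$.

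For such $s$, let $m$ be the slope of $\lambda_+$ on this interval. Evaluating at the two endpoints gives
\[
|b_n|e^{ns}\leq e^{-2|n-m|}\,|b_m|e^{ms}\qquad(n\geq0).
\]
Since $2\sum_{j\geq1}e^{-2j}<\frac13$, we get $|g_+(e^s)|\geq\frac12M_+(s)$. In the same way $|g_-(e^s)|\geq\frac12M_-(s)$. This contradicts \eqref{eq:small}.
\end{proof}

\subsection{A strongly connected graph with a quantum cut}

Let $X=\mathbb R^{\Z}$ carry the product $\mu$ of standard Gaussian measures. Define $h\in\ell^2(\Z)$ by $h_n=1/(n+1)$ for $n\geq0$ and $h_n=1/n$ for $n<0$. By the Cameron--Martin theorem, translation by $h$ preserves the measure class of $\mu$.

Put $\Lambda(t)=\exp(\exp(t^3))$, an increasing function with $\Lambda\geq1$. For $x\in X$ and $\nu\geq1$ let
\[
m^+_\nu(x)=\max(x_0,\dots,x_{\nu-1}),\qquad m^-_\nu(x)=\max(x_{-1},\dots,x_{-\nu}).
\]
Define increasing functions $G_x$ and $F_x$ on $\Z$, both vanishing at $0$, by
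\[
G_x(n+1)-G_x(n)=\Lambda(x_n),\qquad F_x(\pm\nu)=\pm\sum_{i=1}^\nu\Lambda(m_i^\pm(x)).
\]

\begin{lemma}\label{lem:sandwich}
For almost every $x$, the function $F_x$ satisfies the hypotheses of Lemma \ref{lem:domar}, and
\[
F_x(n)-G_{x-h}(n)\geq|n|,\qquad G_x(n)-F_{x-h}(n)\geq|n|
\]
for all sufficiently large $|n|$.
\end{lemma}

\begin{proof}
For large $\nu$, the probability that $m^\pm_\nu<\sqrt{\log\nu}$ is at most $(1-\nu^{-2/3})^\nu$. By the Borel--Cantelli lemma, for almost every $x$ the four numbers $m^\pm_\nu(x)$ and $m^\pm_\nu(x-h)$ are at least $\sqrt{\log\nu}$ for all large $\nu$.

If $\nu$ is large and $t\geq\sqrt{\log\nu}$, then both $\log\Lambda(t)$ and its derivative are at least $\nu^3$. In particular
\begin{equation}\label{eq:Lambda}
\Lambda(t)\geq\nu^3,\qquad\Lambda(t+1/\nu)-\nu\Lambda(t)\geq\nu .
\end{equation}
The first inequality and the monotonicity of $m_\nu^\pm$ in $\nu$ give the hypotheses of Lemma \ref{lem:domar}.

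For every $y\in X$, both $|F_y(\pm\nu)|$ and $|G_y(\pm\nu)|$ lie between $\Lambda(m^\pm_\nu(y))$ and $\nu\Lambda(m^\pm_\nu(y))$. Moreover, the choice of $h$ gives
\[
m^+_\nu(x)\geq m^+_\nu(x-h)+1/\nu,\qquad m^-_\nu(x-h)\geq m^-_\nu(x)+1/\nu .
\]
So both differences in the statement are at least $\Lambda(t+1/\nu)-\nu\Lambda(t)$, where $t=m_\nu^+(x-h)$ if $n=\nu$, and $t=m_\nu^-(x)$ if $n=-\nu$. Now apply \eqref{eq:Lambda}.
\end{proof}

Let $\N=L^\infty(X)\vt B(\ell^2(\Z))$, viewed as an algebra of operator-valued functions on $X$. Put $(\sigma x)_n=x_{n+1}$ and $Ue_n=e_{n+1}$, and define automorphisms of $\N$ by
\[
\alpha(b)(x)=Ub(\sigma x)U^*,\qquad\beta(b)(x)=b(x-h).
\]
The fixed point algebra of $\alpha$ is the crossed product $L^\infty(X)\rtimes_\sigma\Z$; see \cite[Chapter X]{Tak}. The Bernoulli shift is free, ergodic and measure preserving, so this algebra is the hyperfinite $\mathrm{II}_1$ factor. We denote it by $\R$. Its trace is $\tau(a)=\int\langle a(x)e_0,e_0\rangle\,d\mu(x)$, and
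\begin{equation}\label{eq:diag}
\langle a(x)e_n,e_n\rangle=\langle a(\sigma^nx)e_0,e_0\rangle\qquad(a\in\R).
\end{equation}

\begin{defn}
An \emph{exceptional pair} on a von Neumann algebra consists of an irreducible normal completely positive map $A$ and a non-scalar element $T$ with $AL_T=L_TA$.
\end{defn}

\begin{prop}\label{prop:example}
Each of the algebras $\R\oplus\N$, $\R$ and $B(\ell^2)$ has an exceptional pair.
\end{prop}

\begin{proof}
Put $T_1(x)=T_{G_x}$ and $T_2(x)=T_{F_x}$. Then $T_1\in\R$ and $T_2\in\N$. Both are non-scalar and have norm at most $e^{-1}$. By Lemma \ref{lem:sandwich} there is a measurable function $c>0$ such that the diagonal operators
\[
V(x)e_n=c(x)e^{G_{x-h}(n)-F_x(n)}e_n,\qquad W(x)e_n=c(x)e^{F_{x-h}(n)-G_x(n)}e_n
\]
have $n$-th entry in $(0,e^{-|n|}]$, for all $n$ and almost all $x$. Thus $V,W\in\N$, and \eqref{eq:intertwine} gives
\begin{equation}\label{eq:VW}
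V\beta(T_1)=T_2V,\qquad W\beta(T_2)=T_1W .
\end{equation}

For $a\in\R$ and $b\in\N$ define
\[
A_{21}(a)=V\beta(a)V^*,\qquad A_{22}(b)=T_2bT_2^*,\qquad A_{12}(b)=\sum_{k\in\Z}\alpha^k\big(W\beta(b)W^*\big).
\]
The operator $\alpha^k(WW^*)$ is diagonal, with $n$-th entry at most $e^{-2|n-k|}$. So $\sum_k\alpha^k(WW^*)$ is bounded, and $A_{12}$ is a normal completely positive map. Its values are fixed by $\alpha$, so it maps $\N$ into $\R$.

\emph{The algebra $\R\oplus\N$.} Put
\[
A(a\oplus b)=A_{12}(b)\oplus\big(A_{21}(a)+A_{22}(b)\big),\qquad T=T_1\oplus T_2 .
\]
From \eqref{eq:VW} and $\alpha(T_1)=T_1$ we get $A_{ij}L_{T_j}=L_{T_i}A_{ij}$ for each of the three maps. Hence $AL_T=L_TA$.

Let $q_1\oplus q_2$ be an invariant projection. Looking at the terms of $A$ separately, we obtain
\[
q_2^\perp T_2q_2=0,\qquad q_2^\perp V\beta(q_1)=0,\qquad q_1^\perp W\beta(q_2)=0 .
\]
If $q_2=0$, the second relation gives $q_1=0$, because $V$ is injective.

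Suppose that $q_2\neq0$. Then $q_2(x-h)\neq0$ for a non-null set of $x$. For almost every such $x$, the first relation and Lemma \ref{lem:domar} show that the range of $q_2(x-h)$ contains $e_n$ for all large $n$. By the third relation, so does the range of $q_1(x)$. On the other hand, \eqref{eq:diag} and Birkhoff's ergodic theorem give
\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\langle q_1(x)e_n,e_n\rangle=\tau(q_1)
\]
for almost every $x$. Hence $\tau(q_1)=1$ and $q_1=1$. Since $V$ has dense range, the second relation now gives $q_2=1$. Thus $A$ is irreducible.

\emph{The algebra $\R$.} Consider the return map
\[
A'=\sum_{j\geq0}A_{12}A_{22}^jA_{21},
\]
which converges in norm and commutes with $L_{T_1}$. Let $q\in\R$ be invariant for $A'$, and put $b=\sum_jA_{22}^jA_{21}(q)$. Then $A_{21}(q)\leq b$, $A_{22}(b)\leq b$ and $A_{12}(b)=A'(q)$. So $q\oplus\supp b$ is invariant for $A$, and therefore $q\in\{0,1\}$.

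\emph{The algebra $B(\ell^2)$.} Represent $\R\oplus\N$ on a separable Hilbert space $H_0$, and let $(V_i)$ be Kraus operators of $A$. Choose a sequence of unitaries $(u_j)$, closed under adjoints, which generates $(\R\oplus\N)'$. On $B(H_0)$ put
\[
A''(y)=\sum_iV_iyV_i^*+\sum_j2^{-j}u_jyu_j^* .
\]
By Lemma \ref{lem:kraus} all these Kraus operators commute with $T$, so $A''L_T=L_TA''$. An invariant projection for $A''$ commutes with every $u_j$, so it lies in $\R\oplus\N$. It is then invariant for $A$, and hence trivial.
\end{proof}

\subsection{The classification}

Exceptional pairs pass to larger algebras along conditional expectations.

\begin{lemma}\label{lem:transfer}
Let $\M_0\subset\M$ be a unital von Neumann subalgebra with a faithful normal conditional expectation $E:\M\to\M_0$. If $(A_0,T)$ is an exceptional pair on $\M_0$, then $(E+A_0E,T)$ is one on $\M$.
\end{lemma}

\begin{proof}
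Both $E$ and $A_0E$ commute with $L_T$. Let $p\in\M$ be invariant for their sum, and put $q=\supp E(p)\in\M_0$. From $p^\perp E(p)p^\perp=0$ we get $q\leq p$. From $E(q^\perp pq^\perp)=0$ and faithfulness we get $p\leq q$. So $p$ lies in $\M_0$ and is invariant for $A_0$, and hence is trivial.
\end{proof}

We use two structural facts. First, an algebra with no finite type I summand contains a unital copy of $\R$. For a type $\mathrm{II}_1$ algebra this follows by repeated halving, and a properly infinite algebra contains $B(\ell^2)\supset\R$ unitally. Second, by a theorem of Haagerup and St{\o}rmer \cite[Theorem 11.1]{HS}, an algebra with separable predual and no type I summand has a faithful normal state whose centralizer is of type $\mathrm{II}_1$. A unital copy of $\R$ in this centralizer is the range of a faithful normal conditional expectation, by Takesaki's theorem \cite[Chapter IX]{Tak}.

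\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In both parts, sufficiency is contained in Theorem \ref{thm:main}.

(i) Suppose that $\M$ has no finite type I summand, so that $\R\subset\M$ unitally. Take an exceptional pair $(A,T)$ on $\R$, and let $S_0\subset B(H)$ be a quantum graph on $\R$ with adjacency operator $A$. Let $S$ be the weak* closed algebra generated by $S_0$ and $\R'$. By Lemmas \ref{lem:kraus} and \ref{lem:general}, $S$ is transitive and commutes with $T$. Since $\M'\subset\R'\subset S$, it is a strongly connected quantum graph on $\M$.

(ii) Suppose that the condition on $\M$ fails. By Lemma \ref{lem:kraus} it is enough to find an exceptional pair on $\M$. By Proposition \ref{prop:example} and Lemma \ref{lem:transfer}, it is enough to find a faithful normal conditional expectation onto a unital copy of $B(\ell^2)$, $\R$ or $\R\oplus\N$.

If $\M$ has no finite summand, then $\M\cong B(\ell^2)\vt\M$. Slicing by a faithful normal state gives an expectation onto $B(\ell^2)$.

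Otherwise $\M$ has a finite summand, no finite type I summand and no minimal projection. Write $\M=\M_1\oplus\M_2$, where $\M_2$ is the type I part. Then $\M_1\neq0$, and $\M_1$ has a faithful normal expectation onto a copy of $\R$. The algebra $\M_2$ is either zero, or of type $\mathrm I_\infty$ with diffuse centre and hence isomorphic to $\N$. So $\M$ has a faithful normal expectation onto $\R$ or onto $\R\oplus\N$.

In each case $\Alg(S)$ lies in the proper weakly closed algebra $\{T\}'$. Let $P\in\M\otimes M_2$ be the projection onto $\{(\xi,T\xi):\xi\in H\}$. Its range is invariant under $S\otimes1$, and $P\notin1\otimes M_2$ because $T$ is not a scalar. So $P$ is a quantum cut.
\end{proof}

\begin{rem}
Separability of the predual is used only for necessity in (ii), and we do not know whether it can be dropped there. We also do not know whether a graph with a quantum cut must have one with $K$ finite dimensional. This is so in all cases of Theorem \ref{thm:main} and for all the counterexamples above.
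\end{rem}

\end{document}
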